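\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Te}{\mathcal T_\eps}
\newcommand{\OO}{\mathcal O}
\newcommand{\ls}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\title[Nonlinear Darcy--Onsager laws for electrolytes]{Nonlinear Darcy--Onsager Laws for Electrolytes with Overlapping Double Layers in Periodic Porous Media}
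\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We homogenize the stationary Stokes--Poisson--Nernst--Planck system in a charged periodic porous medium of dimension $N\in\{2,3\}$, with Debye length comparable to the pore size, without linearizing it about equilibrium. The number of ionic species, their valences and diffusivities, and the size of the applied forces are arbitrary. Along subsequences, the concentrations converge strongly to local Poisson--Boltzmann profiles, and the fluxes obey a Darcy--Onsager law whose matrix depends on the local composition. For the evolution problem we obtain the same law, globally in time and for ill-prepared data, when $N=2$, and also when $N=3$ and the solvent is at rest. The proof combines exactly solenoidal oscillating tests with a uniform coercivity inequality for the ionic dissipation, obtained by a coupled monotonicity argument.
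\end{abstract}

\maketitle

\section{Introduction}

When an electrolyte saturates a charged porous solid, a pressure drop drives an electric current and an electric field drives a flow. Darcy's law then becomes one row of a symmetric system of flux--force relations. If the electric double layers are as thick as the pores, this system has been derived rigorously after a linearization of the microscopic equations about equilibrium \cite{AMP,MP}. In this paper we remove the linearization. The effective coefficients then depend on the unknown concentrations.

\subsection{Model and motivation}

Let $N\in\{2,3\}$, $Y=[0,1)^N$ and $\Omega=\R^N/\Z^N$.

\begin{assumption}\label{ass:geo}
The pore space $G\subset\R^N$ is a connected $\Z^N$-periodic open set with nonempty smooth boundary.
\end{assumption}

The solid phase may be connected or not. We set $Y^*=G\cap Y$ and $S=\partial G\cap Y$. For $1/\eps\in\mathbb N$ we set $\Omega_\eps=(\eps G)/\Z^N$, with boundary $\Gamma_\eps$ and outer normal $\nu$. The unknowns are the concentrations $c_1,\dots,c_m$, the potential $\phi$, the velocity $u$ and the pressure $p$. We write their index $\eps$ only when needed. With $\rho=\sum_iz_ic_i$, the microscopic problem is
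\begin{equation}\label{P}
\left\{
\begin{aligned}
-\eps^2\Delta\phi&=\rho&&\text{in }\Omega_\eps,\\
-\eps^2\Delta u+\nabla p&=f+\rho(E-\nabla\phi),\quad\diver u=0&&\text{in }\Omega_\eps,\\
\diver j_i&=0,\quad j_i:=c_iu-D_i\big(\nabla c_i+z_ic_i(\nabla\phi-E)\big)&&\text{in }\Omega_\eps,\\
\eps\partial_\nu\phi&=\sigma(x/\eps),\quad u=0,\quad j_i\cdot\nu=0&&\text{on }\Gamma_\eps,
\end{aligned}
\right.
\end{equation}
together with $\int_{\Omega_\eps}c_i=M_i$ and $\int_{\Omega_\eps}\phi=0$. Here $z_i$ are the valences, $D_i$ the diffusivities, $\sigma$ the wall charge, $f$ a body force and $E$ an applied electric field. The factor $\eps^2$ in the momentum balance is the Darcy scaling. The same factor in the Poisson equation makes the Debye length comparable to the pore size. The potential therefore varies by an amount of order one across each pore, and both the ionic drift and the Coulomb force are of order $\eps^{-1}$.

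We use throughout the notation
\begin{equation}\label{sgh}
s_i=\sqrt{c_i},\qquad g_i=2\nabla s_i+z_is_i\nabla\phi,\qquad h_i=z_is_iE-g_i,
\end{equation}
and $s=(s_i)_i$, $g=(g_i)_i$. Thus $g_i=s_i\nabla(\log c_i+z_i\phi)$, and
\begin{equation}\label{force}
j_i=c_iu+D_is_ih_i,\qquad\rho(E-\nabla\phi)=\sum_is_ih_i+\nabla|s|^2.
\end{equation}
Solutions satisfy the energy identity
\begin{equation}\label{energy}
\int_{\Omega_\eps}\Big(\eps^2|\nabla u|^2+\sum_iD_i|g_i|^2\Big)
=\mathcal W_\eps:=\int_{\Omega_\eps}\Big((f+\rho E)\cdot u+\sum_iD_iz_is_iE\cdot g_i\Big).
\end{equation}
This identity controls $g_i$, but not the two terms of order $\eps^{-1}$ of which $g_i$ is the sum. It gives no pointwise bound on the concentrations, from above or from below. The problem is to extract a closed macroscopic law from it.

\subsection{Literature review}

Flux--force relations with composition-dependent coefficients go back to the capillary model of Gross--Osterle \cite{GO}. For periodic media, formal expansions were carried out by Moyne--Murad \cite{MM} and, near equilibrium, by Looker--Carnie \cite{LC}.

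The closest rigorous work is that of Allaire--Mikeli\'c--Piatnitski \cite{AMP}. They consider the stationary system in the present scaling, with periodic outer conditions. Following O'Brien--White \cite{OW}, they replace it by its linearization about a periodic equilibrium. They then homogenize the linear system and prove that the effective matrix is symmetric and positive definite. Their analysis was extended to non-ideal electrolytes in \cite{ABDMP} and to random media in \cite{MP}, again after linearization. The equilibrium itself is studied in \cite{ADMP}.

Nonlinear systems have been homogenized in scalings in which the drift stays bounded. For two species coupled to a Stokes flow, see Schmuck \cite{S11} and Ray--Muntean--Knabner \cite{RMK}. For several species without flow, see Bhattacharya--Gahn--Neuss-Radu \cite{BGN} and Bhattacharya \cite{B}. The upscaled equations of \cite{S13,SB} rest on a hypothesis of local thermodynamic equilibrium, whereas here local equilibrium is a conclusion. We know of no earlier convergence theorem for the nonlinear problem \eqref{P}. At fixed $\eps$, and with other boundary conditions for the potential, the evolution problem is studied in \cite{BFPR,BFS,CI}.

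Our method is adapted from the derivation of nonlinear Darcy laws for generalized Newtonian fluids with wall friction by Douanla--Fotso Tachago--Woukeng \cite{DFW}, which does not consider electrolytes. There, a bulk and a surface nonlinearity are added in one monotonicity inequality, which is closed by one energy identity, and the momentum balance is tested only with exactly solenoidal oscillating fields. We use both devices. In our case the two terms of the inequality come from the entropy of the ions and from the electrostatic energy of the bulk and wall charges. The comparison state is a lattice translate of the solution, a familiar choice for periodic elliptic equations \cite{MS}.

\subsection{Hypotheses}

\begin{assumption}\label{ass:data}
The constants satisfy $z_i\in\R\setminus\{0\}$, $D_i>0$ and $M_i>0$. The fields $f,E$ belong to $L^\infty(\Omega)^N$. The wall charge $\sigma$ is smooth and $\Z^N$-periodic, and
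\[
\bar\sigma:=\int_S\sigma\neq0,\qquad\sum_iz_iM_i+\bar\sigma=0.
\]
\end{assumption}

The last equality is the solvability condition of the Poisson equation. The function $\sigma$ may change sign, and none of the data is assumed small. Binary salts, mixtures of ions with unequal valences and mobilities, and salt-free media containing only counterions are all covered.

\subsection{Main results}

Two cell problems enter the limit. The first describes the equilibrium of one pore with prescribed ionic content
\[
C\in\mathcal C:=\Big\{C\in[0,\infty)^m:\ \sum_iz_iC_i+\bar\sigma=0\Big\}.
\]
Let $\psi_C$ be the periodic solution, with zero mean over $Y^*$, of
\begin{equation}\label{PB}
\begin{gathered}
-\Delta\psi_C=\sum_iz_ic_i^C\ \text{ in }G,\qquad\partial_\nu\psi_C=\sigma\ \text{ on }\partial G,\\
c_i^C:=C_ie^{\ell_i(C)-z_i\psi_C},\qquad\ell_i(C):=-\log\int_{Y^*}e^{-z_i\psi_C}.
\end{gathered}
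\end{equation}
It is unique and depends smoothly on $C$ (Lemma~\ref{lem:PB}). The second problem is that of \cite{AMP,LC}, posed around this equilibrium. Given $\xi,\eta_1,\dots,\eta_m\in\R^N$, find periodic $v,\pi,\vartheta_i$ such that
\begin{equation}\label{cell}
\left\{
\begin{aligned}
-\Delta v+\nabla\pi&=\xi+\sum_ic_i^C(\eta_i-\nabla\vartheta_i),\quad\diver v=0&&\text{in }G,\\
\diver\mathsf j_i&=0,\quad\mathsf j_i:=c_i^C\big(v+D_i(\eta_i-\nabla\vartheta_i)\big)&&\text{in }G,\\
v&=0,\quad\mathsf j_i\cdot\nu=0&&\text{on }\partial G.
\end{aligned}
\right.
\end{equation}
The Onsager matrix is defined by
\[
\mathbb M(C)(\xi,\eta_1,\dots,\eta_m):=\int_{Y^*}(v,\mathsf j_1,\dots,\mathsf j_m).
\]
It is symmetric, and positive definite when all $C_i>0$. The rows and columns of a species with $C_i=0$ vanish (Lemma~\ref{lem:cell}). The effective law reads
\begin{equation}\label{law}
\begin{gathered}
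(U,J_1,\dots,J_m)=\mathbb M(C)\big(f-\nabla P,\ z_1E-\nabla\mu_1,\dots,z_mE-\nabla\mu_m\big),\\
\mu_i=\log C_i+\ell_i(C)+z_i\Phi.
\end{gathered}
\end{equation}
On $\{C_i>0\}$, the symbol $\nabla\mu_i$ stands for $\nabla C_i/C_i+\ell_i'(C)\nabla C+z_i\nabla\Phi$. Its value on $\{C_i=0\}$ plays no role.

Functions on $\Omega_\eps$ are extended by zero to $\Omega$. For $x\in\eps(k+Y)$, $k\in\Z^N$, and $y\in G$, we define the unfolding $\Te v(x,y)=v(\eps k+\eps y)$ and the cell averages
\[
C_i^\eps(x)=\int_{Y^*}\Te c_i^\eps(x,y)\,dy,\qquad\Phi^\eps(x)=\frac1{|Y^*|}\int_{Y^*}\Te\phi^\eps(x,y)\,dy.
\]

\begin{theoremA}
Let Assumptions~\ref{ass:geo} and~\ref{ass:data} hold. For every $\eps$, problem \eqref{P} has a solution in the sense of Definition~\ref{def:stat}. For every sequence of solutions with $\eps\to0$ there are a subsequence and functions $C:\Omega\to\mathcal C$, $\Phi$, $P$, $U$, $J_i$, with
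\[
\nabla\sqrt{C_i},\ \nabla\Phi,\ U\in L^2,\qquad\nabla P\in L^{4/3},\qquad J_i\in L^1,
\]
such that
\begin{align}
\Te c_i^\eps&\to c_i^{C(x)}(y)\quad\text{strongly in }L^2(\Omega\times Y^*),\label{conv1}\\
\Te\phi^\eps-\Phi^\eps&\to\psi_{C(x)}(y)\quad\text{in measure},\qquad\Phi^\eps\to\Phi\quad\text{in distributions},\label{conv2}\\
u^\eps&\wto U\quad\text{in }L^2,\qquad j_i^\eps\wto J_i\quad\text{in }L^1.\label{conv3}
\end{align}
The law \eqref{law} holds almost everywhere, and
\[
\diver U=0,\qquad\diver J_i=0,\qquad\int_\Omega C_i=M_i.
\]
\end{theoremA}

In particular, the nonlinear macroscopic system has a weak solution for all data. The same proof applies to the evolution problem, in which $\diver j_i=0$ is replaced by $\partial_tc_i+\diver j_i=0$. Its free energy is
\[
\mathcal E_\eps=\int_{\Omega_\eps}\Big(\sum_i(c_i\log c_i-c_i+1)+\frac{\eps^2}2|\nabla\phi|^2\Big).
\]

\begin{theoremB}
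Let Assumptions~\ref{ass:geo} and~\ref{ass:data} hold and let $T<\infty$. Consider a sequence of solutions of the evolution problem in the sense of Definition~\ref{def:evol}, with $\eps\to0$, $\sup_\eps\mathcal E_\eps(0)<\infty$ and $c_i^\eps(0)\wto C_i^{\rm in}$ in $L^1(\Omega)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N=2$, the convergence statement of Theorem~A holds with $(0,T)\times\Omega$ in place of $\Omega$, and with $\diver J_i=0$ replaced by
\begin{equation}\label{evollimit}
\partial_tC_i+\diver J_i=0,\qquad C_i(0)=C_i^{\rm in}.
\end{equation}
\item If $N\in\{2,3\}$ and the Stokes system is replaced by $u=0$, the same is true with $L^1$ in place of $L^2$ in \eqref{conv1}. In this case the first line of \eqref{cell} is replaced by $v=0$, and $P$ is absent.
\end{enumerate}
\end{theoremB}

The initial data need not be close to local equilibrium. We do not settle the three-dimensional evolution problem with flow; see Remark~\ref{rem:3d}.

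The main new ingredient is Theorem~\ref{thm:coercive}. It states that, for all concentrations and potentials linked by the Poisson equation in \eqref{P},
\begin{equation}\label{introcoercive}
\sum_{j=1}^N\int_{\Omega_\eps}\Big(\frac{|s(x+\eps e_j)-s(x)|^2}{\eps^2}+|\nabla\phi(x+\eps e_j)-\nabla\phi(x)|^2\Big)dx\ls\int_{\Omega_\eps}|g|^2.
\end{equation}
The constant is independent of $\eps$, of the masses and of the free energy. Monotonicity gives the required estimate on cells where the potential has bounded oscillation. Two kinds of cells need further work. On cells of high concentration the double layer is thin, and we bound the oscillation by a sharp trace estimate and Agmon's inequality. On cells with a strong field the ions are expelled, and the dissipation may vanish. There the unscreened wall charge forces the left side of \eqref{introcoercive} to be large enough to absorb the error.

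\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the compactness tools. Section~\ref{sec:micro} proves \eqref{introcoercive}, existence and the uniform bounds. Section~\ref{sec:hom} identifies the limits. Section~\ref{sec:law} derives the effective law and discusses the scope of the results.

\section{Functional setting and preliminary results}\label{sec:prelim}

We write $a\ls b$ if $a$ is at most a constant times $b$. In Subsections~\ref{sub:local}--\ref{sub:minty} the constant depends only on $G$, $\sigma$ and the valences. Afterwards it may depend on all the data, but not on $\eps$.

\subsection{Cells and weights}

Fix a bounded connected Lipschitz domain $Q$ with $G\cap(-2,2)^N\subset Q\subset G$. One may take a component of $G\cap B_r$, with $r$ large and $\partial B_r$ transversal to $\partial G$. Set $Y_k=k+Y^*$ and $Q_k=k+Q$, so that $Q_k$ contains $Y_k$ and $Y_{k\pm e_j}$. Write $\delta_jv=v(\cdot+e_j)-v$. Poincar\'e's inequality on $Q$ gives
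\begin{equation}\label{shift}
\|\delta_jv\|_{L^2(Y_k)}\ls\|\nabla v\|_{L^2(Q_k)}.
\end{equation}
For $F\ge0$ we put
\[
[F]_k=\int_Ge^{-|y-k|}F(y)\,dy,\qquad\text{so that}\qquad[F]_l\le e^{|k-l|}[F]_k.
\]
The following weighted Poincar\'e inequality holds:
\begin{equation}\label{wP}
[v^2]_k\ls\|v\|_{L^2(Y_k)}^2+[|\nabla v|^2]_k.
\end{equation}
To see this, take $k=0$ and join $0$ to $l$ by a simple lattice path $\gamma_l$ at bounded distance from the segment $[0,l]$. By \eqref{shift} and Cauchy--Schwarz,
\[
\|v\|^2_{L^2(Y_l)}\ls\|v\|^2_{L^2(Y_0)}+\sum_{q\in\gamma_l}e^{|l-q|/2}\|\nabla v\|_{L^2(Q_q)}^2.
\]
Multiply by $e^{-|l|}$ and sum over $l$, using $e^{-|l|}\ls e^{-|q|-|l-q|}$ for $q\in\gamma_l$.

Let $G^\lambda$ be the set of points of $G$ within distance $\lambda$ of $\partial G$. For small $\lambda$, integration along the normals gives
\begin{equation}\label{strip}
\int_{\partial G}|F|\ls\int_{G^\lambda}\big(\lambda^{-1}|F|+|\nabla F|\big),\qquad\int_{G^\lambda}|F|\ls\lambda\int_G\big(|F|+|\nabla F|\big).
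\end{equation}

\subsection{Compactness tools}

Let $\mathcal V$ be the space of periodic solenoidal $H^1$ fields on $G$ that vanish on $\partial G$. It contains fields $v_j$ with $\int_{Y^*}v_j=e_j$. Indeed, join a point $y_0\in G$ to $y_0+e_j$ by a path in $G$, add up the lattice translates of its tangent measure, and mollify.

We have $\int_{\Omega\times Y^*}\Te v=\int_{\Omega_\eps}v$. The next two facts are standard in two-scale convergence and unfolding \cite{A92,CDDGZ}. They hold after extraction, and also with a time parameter and $L^2$ norms in time.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $v^\eps$ is bounded in $H^1(\Omega_\eps)$, then $\Te v^\eps\wto v(x)$ and $\Te\nabla v^\eps\wto\nabla v+\nabla_yv^1$ in $L^2(\Omega\times Y^*)$, where $v\in H^1(\Omega)$ and $v^1$ is periodic and $H^1$ in $y$.
\item If $u^\eps\in H_0^1(\Omega_\eps)^N$, then $\|u^\eps\|_{L^2}\ls\eps\|\nabla u^\eps\|_{L^2}$. If the right side is bounded and $\diver u^\eps=0$, then $\Te u^\eps\wto u^0$ and $\eps\Te\nabla u^\eps\wto\nabla_yu^0$ in $L^2$, where $u^0\in L^2(\Omega;\mathcal V)$ and $\diver_x\int_{Y^*}u^0\,dy=0$.
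\end{enumerate}

A \emph{grid function} $v$ takes a constant value $v_k$ on each cube $\eps(k+Y)$. We denote by $\nabla^\eps v$ its vector of difference quotients of step $\eps$. We denote by $\Pi_\eps v$ the continuous, cubewise multilinear function with values $v_k$ at the nodes $\eps k$. We shall use two more elementary facts.
\begin{enumerate}[label=\textup{(F\arabic*)},start=3]
\item The $L^q$ norms of $v$ and $\Pi_\eps v$ are comparable, and so are those of $\nabla^\eps v$ and $\nabla\Pi_\eps v$. Hence the Sobolev, Poincar\'e and Ladyzhenskaya inequalities and Rellich's theorem hold for grid functions, uniformly in $\eps$. Each component of $\Te\nabla\Pi_\eps v$ is a convex combination of $O(\eps)$ translates of the same component of $\nabla^\eps v$, with weights depending only on $y$. These two fields therefore have the same weak $L^1$ limit.
\item If $F_\eps\wto F$ in $L^1$, $a_\eps\to a$ in measure, and $a_\eps F_\eps$ is bounded in $L^2$, then $a_\eps F_\eps\wto aF$ in $L^2$. This follows from Egorov's theorem.
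\end{enumerate}

\section{Microscopic problem, coercivity, and uniform estimates}\label{sec:micro}

In the first three subsections we use the variable $y=x/\eps$ and put $n=1/\eps$. A \emph{state} is a pair $(s,\phi)$ of $n\Z^N$-periodic functions, with $s\in H^1_{\rm loc}(\overline G)^m$, $s_i\ge0$ and $\phi\in H^2_{\rm loc}(\overline G)$, such that
\begin{equation}\label{state}
-\Delta\phi=\rho:=\sum_iz_is_i^2\ \text{ in }G,\qquad\partial_\nu\phi=\sigma\ \text{ on }\partial G.
\end{equation}
We define $g$ by \eqref{sgh}, with derivatives in $y$. No transport equation is used in these subsections.

\subsection{The local dissipation estimate}\label{sub:local}

Put $\theta_j=\delta_j\phi$. To each $k\in\Z^N$ we attach the quantities
\begin{align*}
d_k&=[|g|^2]_k,&A_k&=\big[|\nabla s|^2+|s|^2|\nabla\phi|^2+\rho^2\big]_k,\\
X_k&=\sum_j[|\nabla\theta_j|^2]_k,&H_k&=\sum_j\|\delta_js\|^2_{L^2(Y_k)},\\
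b_k&=\|s\|_{L^2(Y_k)},&R_k&=1+b_k,\\
F_k&=\|\nabla\phi\|_{L^2(Y_k)},&\bar F_k&=\|\nabla\phi\|_{L^2(Q_k)}.
\end{align*}
Let $\bar\theta_k^j$ be the mean of $\theta_j$ over $Y_k$, and $\bar\theta_k=(\bar\theta_k^j)_j$. Poincar\'e's inequality on $Q$ and the triangle inequality give
\begin{gather}
\|\theta_j-\bar\theta_k^j\|_{H^1(Q_k)}+|\bar\theta_k-\bar\theta_{k\pm e_j}|+|F_k-F_{k\pm e_j}|\ls X_k^{1/2},\label{el1}\\
H_k\ls A_k,\qquad\|\theta_j\|_{L^2(Y_k)}\ls\bar F_k\ls F_k+X_k^{1/2}.\label{el2}
\end{gather}
The last bound holds equally for the $L^2$ norm of $\nabla\phi$ on a fixed larger neighbourhood of $k$. Local $H^2$ regularity for \eqref{state} therefore yields
\begin{equation}\label{el3}
\|\nabla\phi\|_{H^1(Q_k)}\ls1+A_k^{1/2}+F_k+X_k^{1/2}.
\end{equation}

In the next lemma it is essential that the error is the square root of the mass $b_k^2$.

\begin{lemma}\label{lem:A}
Every state satisfies $A_k\ls d_k+R_k$. The constant depends on $\sigma$ only through an upper bound for $\sup|\sigma|$.
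\end{lemma}

\begin{proof}
Let $\zeta=e^{-|y-k|}$. As is customary at fixed scale (see for instance \cite{BFPR}), we expand the square:
\[
|g|^2=4|\nabla s|^2+\sum_iz_i^2s_i^2|\nabla\phi|^2+2\nabla\rho\cdot\nabla\phi.
\]
By \eqref{state},
\[
\int_G\zeta\nabla\rho\cdot\nabla\phi=\int_G\zeta\rho^2+\int_{\partial G}\zeta\sigma\rho-\int_G\rho\nabla\zeta\cdot\nabla\phi.
\]
Since $z_i\ne0$ and $|\nabla\zeta|\le\zeta$, it follows that
\[
A_k\ls d_k+\big[|\rho||\nabla\phi|\big]_k+\int_{\partial G}\zeta|\rho|.
\]
We have $|\rho||\nabla\phi|\ls|\rho|^{1/2}|s||\nabla\phi|$, so the middle term is $\ls A_k^{3/4}$ by H\"older's inequality. By \eqref{strip} and \eqref{wP},
\[
\int_{G^\lambda}\zeta\ls\lambda,\qquad\int_{G^\lambda}\zeta|s|^2\ls\lambda(b_k^2+A_k).
\]
Hence the first inequality in \eqref{strip} gives
\[
\int_{\partial G}\zeta|\rho|\ls\int_{G^\lambda}\zeta\big(\lambda^{-1}|\rho|+|s||\nabla s|\big)
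\ls A_k^{1/2}\big(\lambda^{-1/2}+\lambda^{1/2}b_k\big)+\lambda^{1/2}A_k.
\]
Take $\lambda=\lambda_0/R_k$, with $\lambda_0$ so small that the last term can be absorbed. We obtain $A_k\ls d_k+A_k^{3/4}+A_k^{1/2}R_k^{1/2}$, and Young's inequality concludes.
\end{proof}

\subsection{Control of the potential}

A high concentration screens the electric field.

\begin{lemma}\label{lem:osc}
There is $b_*\ge1$ such that, whenever $d_k\le R_k$, the number $K_k:=1+X_k/R_k$ satisfies
\[
\osc_{Q_k}\phi\ls K_k^{1/2}+F_k,\qquad\text{and}\qquad\bar F_k\ls K_k^{1/2}\quad\text{if }b_k\ge b_*.
\]
\end{lemma}

\begin{proof}
We drop the index $k$ from the numbers, and take norms on $Q_k$. Lemma~\ref{lem:A} gives $A\ls R$.

Suppose first that $b$ is large, and let $\bar s$ be the mean of $s$ over $Y_k$. Then $\|s-\bar s\|_{L^6}\ls b^{1/2}$, and hence $|\bar s|\gtrsim b$. By \eqref{el3}, $B:=\|\nabla\phi\|_{H^1}\ls(Kb)^{1/2}+\bar F$. Therefore
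\[
b\bar F\ls\big\||s|\nabla\phi\big\|_{L^2}+\|s-\bar s\|_{L^6}\|\nabla\phi\|_{L^3}\ls b^{1/2}\big(1+(\bar FB)^{1/2}\big).
\]
The number $a=b^{1/2}\bar F$ thus satisfies $a\ls1+a^{1/2}K^{1/4}+b^{-1/2}a$. If $b\ge b_*$, with $b_*$ a large constant, this gives $a\ls K^{1/2}$. Consequently $\bar F\ls(K/b)^{1/2}$ and $B\ls(Kb)^{1/2}$. Agmon's inequality $\|v\|_{L^\infty}^2\ls\|v\|_{H^1}\|v\|_{H^2}$, valid for $N\le3$, now gives
\[
\osc_{Q_k}\phi\ls(\bar FB)^{1/2}\ls K^{1/2}.
\]

If $b<b_*$, then $A\ls1$ and $X\ls K$. The claim follows from \eqref{el3} and the embedding $H^2(Q)\subset L^\infty(Q)$.
\end{proof}

A strong field expels the ions, and a cell without ions carries a net charge.

\begin{lemma}\label{lem:depletion}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $K\ge1$ and $\kappa>0$ there is $\Lambda\ge1$ such that
\[
d_k\le R_k,\quad X_k\le KR_k,\quad\bar F_k\ge\Lambda\qquad\Longrightarrow\qquad\|s\|_{L^4(Q_k)}\le\kappa.
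\]
\item Every state satisfies $1\ls X_k^{1/2}+\|s\|_{L^2(Q_k)}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $k=0$. If (i) fails, there is a sequence of states satisfying the first two conditions, with $\bar F_0\to\infty$ and $\|s\|_{L^4(Q)}>\kappa$. By Lemma~\ref{lem:osc}, eventually $b_0<b_*$. Hence $A_0$, $X_0$ and $\|s\|_{H^1(Q)}$ are bounded, and by \eqref{el3} so is $\nabla\phi/\bar F_0$ in $H^1(Q)$. After extraction, $s\to s_\infty$ and $\nabla\phi/\bar F_0\to\mathsf e$ in $L^4(Q)$.

The field $\mathsf e$ has unit $L^2$ norm, zero curl and zero divergence. It is thus analytic, and nonzero almost everywhere in the connected set $Q$. Since $|s||\nabla\phi|/\bar F_0\to0$ in $L^2(Q)$, we have $|s_\infty||\mathsf e|=0$. So $s_\infty=0$, a contradiction.

For (ii), let $\zeta(y)=\prod_j(1-|y_j|)_+$. Its lattice translates add up to $1$, so those of $\nabla\zeta$ add up to $0$. Testing \eqref{state} with $\zeta$ gives
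\[
\bar\sigma+\int_G\rho\zeta=\int_G\nabla\phi\cdot\nabla\zeta=\sum_l\int_{Y^*}\big(\nabla\phi(y+l)-\nabla\phi(y)\big)\cdot\nabla\zeta(y+l)\,dy.
\]
The sum is finite and its modulus is $\ls X_0^{1/2}$. Since $\bar\sigma\ne0$, the claim follows.
\end{proof}

\subsection{The coupled monotonicity argument}\label{sub:minty}

The electrostatic counterpart of $H_k$ is
\[
I_k=\sum_j\int_{Y_k}\delta_j\rho\,\theta_j.
\]
On a single cell it has no sign, but the sum $H_k+I_k$ is bounded above by the dissipation.

\begin{lemma}\label{lem:mono}
If $\osc_{Q_k}\phi\le L$, then, with constants depending also on $L$,
\[
H_k+I_k\ls d_k,\qquad\big\|\theta_j|s|\big\|_{L^2(Y_k)}^2\ls d_k+H_k,\qquad\|s\|_{L^2(Q_k)}^2\ls b_k^2+d_k.
\]
\end{lemma}

\begin{proof}
Subtract a constant from $\phi$ so that $|\phi|\le L$ on $Q_k$. The function $\alpha=s_ie^{z_i\phi/2}$ satisfies $2\nabla\alpha=e^{z_i\phi/2}g_i$. Poincar\'e's inequality for $\alpha$ gives the third estimate.

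Fix $i,j$ and write, on $Y_k$,
\[
s_i'=s_i(\cdot+e_j),\qquad a=s_i'-s_i,\qquad\Sigma=s_i'+s_i,\qquad\tau=z_i\theta_j/4.
\]
Then
\[
r:=a\cosh\tau+\Sigma\sinh\tau=s_i'e^\tau-s_ie^{-\tau}=e^{-z_i(\phi+\phi(\cdot+e_j))/4}\delta_j\alpha.
\]
By \eqref{shift}, $\|r\|_{L^2(Y_k)}^2\ls d_k$. The definition of $r$ can be rewritten as
\[
\tau\Sigma=\frac\tau{\sinh\tau}\,r-(\tau\coth\tau)\,a,
\]
with the continuous extension at $\tau=0$. This proves the second estimate. Since $\tau\coth\tau\ge1$ and $0<\tau/\sinh\tau\le1$, it also gives
\[
(\delta_js_i)^2+z_i\delta_j(s_i^2)\,\theta_j=a^2+4a\tau\Sigma\le-3a^2+4|a||r|\le\tfrac43r^2.
\]
Integrating over $Y_k$ and summing over $i,j$ proves the first estimate.
\end{proof}

We can now prove \eqref{introcoercive}. Sums over $k$ run over $(\Z/n\Z)^N$, and $G_n=G/n\Z^N$. For periodic $F\ge0$, the sum $\sum_k[F]_k$ is comparable to $\int_{G_n}F$.

\begin{theorem}\label{thm:coercive}
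Every state satisfies
\[
\sum_j\int_{G_n}\big(|\delta_js|^2+|\nabla\delta_j\phi|^2\big)\ls\int_{G_n}|g|^2.
\]
\end{theorem}

\begin{proof}
Denote the left side by $\mathcal X$. Since the wall charge is periodic, $-\Delta\theta_j=\delta_j\rho$ in $G$ and $\partial_\nu\theta_j=0$ on $\partial G$. Testing with $\theta_j$ gives
\[
\mathcal X=\sum_k(H_k+I_k).
\]
Fix $\eta\in(0,1)$, depending only on $N$, such that $2\eta\sum_kX_k\le\mathcal X/2$ for every state.

\emph{Step 1: splitting.} Let $\Lambda\ge1$, to be chosen in Step~2. Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be affine in between. Set
\[
\chi_k=\chi(F_k/\Lambda),\qquad Z_k=(1-\chi_k)\bar\theta_k,\qquad q_k=\int_{Y_k}\rho,\qquad\tilde I_k=\sum_j\int_{Y_k}\delta_j\rho\,(\theta_j-\bar\theta_k^j).
\]
Then $I_k=\tilde I_k+\sum_j\bar\theta_k^j(q_{k+e_j}-q_k)$. Summation by parts gives $\mathcal X=\sum_k(T_k+T_k')$, where
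\[
T_k=\chi_k(H_k+I_k),\qquad T_k'=(1-\chi_k)(H_k+\tilde I_k)-q_k\sum_j\big(Z_k^j-Z_{k-e_j}^j\big).
\]
By the choice of $\eta$, it suffices to find a constant $K_0$ such that
\begin{equation}\label{goal}
T_k\le\eta X_k+K_0d_k,\qquad T_k'\le\eta X_k+K_0d_k.
\end{equation}

\emph{Step 2: cells with a strong field.} For $l=k-e_j$ we have
\[
Z_k-Z_l=(1-\chi_l)(\bar\theta_k-\bar\theta_l)+(\chi_l-\chi_k)\bar\theta_k.
\]
By \eqref{el1}, $|\chi_l-\chi_k|\ls\min\{1,X_k^{1/2}/\Lambda\}$. If $\chi_l\ne\chi_k$, then $\min\{F_k,F_l\}\le2\Lambda$, and \eqref{el1}--\eqref{el2} give $|\bar\theta_k|\ls\Lambda+X_k^{1/2}$. Thus $|Z_k-Z_l|\ls X_k^{1/2}$, and
\begin{equation}\label{Tprime}
|T_k'|\ls H_k+\|\rho\|_{L^2(Q_k)}X_k^{1/2},
\end{equation}
with constants independent of $\Lambda$. By \eqref{el2}, Lemma~\ref{lem:A} and Young's inequality,
\[
|T_k'|\le\tfrac\eta2X_k+K_1(d_k+R_k),
\]
where $K_1\ge1$ is independent of $\Lambda$. This proves \eqref{goal} for $T_k'$ if $d_k>R_k$ or $X_k>2K_1R_k/\eta$.

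In the remaining case, observe that $T_k'=0$ unless $F_k$ or some $F_{k-e_j}$ exceeds $\Lambda$. Either possibility implies $\bar F_k>\Lambda$. Choose $\Lambda$ from Lemma~\ref{lem:depletion}(i), with $K=2K_1/\eta$ and a small $\kappa$. Then $H_k+\|\rho\|_{L^2(Q_k)}\ls\kappa^2$. For small $\kappa$, Lemma~\ref{lem:depletion}(ii) gives $X_k\gtrsim1$. By \eqref{Tprime}, $|T_k'|\ls\kappa^2X_k$. We fix $\kappa$ so small that $|T_k'|\le\eta X_k$. This fixes $\Lambda$.

\emph{Step 3: the other cells.} If $\chi_k>0$, then $F_k\le2\Lambda$, and \eqref{el2} gives $|I_k|\ls A_k^{1/2}(\Lambda+X_k^{1/2})$. Hence
\[
T_k\le\tfrac\eta2X_k+K_2(d_k+R_k),
\]
with $K_2$ depending on $\Lambda$. This proves \eqref{goal} for $T_k$ if $d_k>R_k$ or $X_k>2K_2R_k/\eta$. Otherwise Lemma~\ref{lem:osc} bounds $\osc_{Q_k}\phi$ by a constant, and Lemma~\ref{lem:mono} gives $T_k\ls d_k$.
\end{proof}

We measure the distance of a cell from periodic equilibrium by
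\[
w_k^2=\Big[|g|^2+\sum_j\big(|\delta_js|^2+|\nabla\theta_j|^2\big)\Big]_k.
\]
Theorem~\ref{thm:coercive} says that $\sum_kw_k^2\ls\int_{G_n}|g|^2$.

\begin{corollary}\label{cor:regular}
There is $w_*\in(0,1]$ such that $w_k\le w_*$ implies
\[
\bar F_k+\osc_{Q_k}\phi\ls1,\qquad|\bar\theta_k|\ls w_k.
\]
\end{corollary}

\begin{proof}
For small $w_*$, Lemma~\ref{lem:depletion}(ii) gives $\|s\|_{L^2(Q_k)}\gtrsim1$. Part (i) of that lemma, with $K=1$ and $\kappa$ small, then bounds $\bar F_k$. Lemma~\ref{lem:osc} bounds the oscillation. After decreasing $w_*$, the third estimate of Lemma~\ref{lem:mono} gives $b_k\gtrsim1$. Hence $\|s\|_{L^4(Y_k)}\ls b_k+A_k^{1/2}\ls b_k$. By the second estimate of Lemma~\ref{lem:mono} and \eqref{el1},
\[
|\bar\theta_k^j|\,b_k\le\big\|\theta_j|s|\big\|_{L^2(Y_k)}+\|\theta_j-\bar\theta_k^j\|_{L^4(Y_k)}\|s\|_{L^4(Y_k)}\ls w_kb_k.\qedhere
\]
\end{proof}

\subsection{Weak formulation and existence}

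We return to the variable $x$.

\begin{definition}\label{def:stat}
A solution of \eqref{P} consists of functions $c_i\in H^1(\Omega_\eps)$, continuous and positive on $\overline{\Omega_\eps}$, a potential $\phi\in H^2(\Omega_\eps)$ and a solenoidal $u\in H_0^1(\Omega_\eps)^N$, with the following properties. The Poisson problem and the integral constraints hold. The Stokes equation holds against solenoidal fields in $H_0^1(\Omega_\eps)^N$. Finally, $\int_{\Omega_\eps}j_i\cdot\nabla\zeta=0$ for all $\zeta\in H^1(\Omega_\eps)$.
\end{definition}

\begin{theorem}\label{thm:existence}
For every $\eps$, problem \eqref{P} has a solution. Every solution satisfies \eqref{energy}.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\eps$. Let $\tilde c\in L^4(\Omega_\eps)^m$ have masses $M_i$. Solve the Poisson problem with charge $\sum_iz_i\tilde c_i$, and then the Stokes problem. This gives $\phi,u\in W^{2,4}$, so that $\mathsf b_i=u+D_iz_i(E-\nabla\phi)$ is bounded. For $\lambda\in[0,1]$ consider the linear problem
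\begin{equation}\label{FP}
\int_{\Omega_\eps}(D_i\nabla c_i-\lambda\mathsf b_ic_i)\cdot\nabla\zeta=0\qquad\forall\,\zeta\in H^1(\Omega_\eps).
\end{equation}
Its $H^1$ solutions form a line, spanned by a positive H\"older continuous function; compare \cite{DV}. Indeed, the adjoint problem has only constant solutions by the strong maximum principle, so the kernel is a line by the Fredholm alternative. The modulus of a solution is a subsolution, and hence a solution, because $\zeta=1$ is admissible. Harnack's inequality, after reflection at the boundary, gives positivity.

Let $c_i$ be the solution of mass $M_i$. Taking $\zeta=c_i$ gives
\begin{equation}\label{FPH1}
\|\nabla c_i\|_{L^2}\ls\|\mathsf b_ic_i\|_{L^2}.
\end{equation}
By interpolation with the mass, $\|c_i\|_{H^1}$ is bounded in terms of $\|\mathsf b_i\|_{L^\infty}$. The map $(\lambda,\tilde c)\mapsto c$ is therefore compact. It is continuous by uniqueness, and constant for $\lambda=0$. By the Leray--Schauder theorem, it remains to bound its fixed points.

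At a fixed point, test \eqref{FP} with $\log c_i+\lambda z_i\phi$ and the Stokes equation with $\lambda^2u$. The terms $\lambda^2\int\rho\,u\cdot\nabla\phi$ cancel. With $g_i^\lambda=2\nabla s_i+\lambda z_is_i\nabla\phi$, we find
\[
\lambda^2\eps^2\|\nabla u\|_{L^2}^2+\sum_iD_i\|g_i^\lambda\|_{L^2}^2=\lambda^2\int(f+\rho E)\cdot u+\lambda\sum_iD_iz_i\int s_iE\cdot g_i^\lambda.
\]
For $\lambda=1$ this is \eqref{energy}. Since the masses are fixed, $\|\rho\|_{L^{6/5}}\ls\|s\|_{H^1}^{1/2}$, and the identity gives $\|g^\lambda\|_{L^2}^2\ls1+\|s\|_{H^1}$. On the other hand, expanding the square as in Lemma~\ref{lem:A} gives
\[
4\|\nabla s\|_{L^2}^2\le\|g^\lambda\|_{L^2}^2+\frac2\eps\int_{\Gamma_\eps}|\sigma\rho|,
\]
and the trace inequality bounds the last term by a constant times $\|s\|_{L^2}\|s\|_{H^1}$. So $s$ is bounded in $H^1$ and $c$ in $L^3$. Elliptic regularity bounds $\mathsf b_i$ in $L^6$. Then \eqref{FPH1} bounds $c$ in $H^1\subset L^4$.
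\end{proof}

\begin{definition}\label{def:evol}
A solution of the evolution problem consists of $c_i\ge0$, $\phi$ and $u$ with
\[
s\in L^2(0,T;H^1),\qquad u\in L^2(0,T;H_0^1),\qquad g\in L^2((0,T)\times\Omega_\eps),\qquad j_i\in L^1((0,T)\times\Omega_\eps).
\]
For almost every $t$, the Poisson and Stokes problems and the integral constraints hold as in Definition~\ref{def:stat}. The equation $\partial_tc_i+\diver j_i=0$, with its initial and no-flux conditions, holds against smooth functions on $[0,T]\times\overline{\Omega_\eps}$ that vanish at $t=T$. Finally, for almost every $t$,
\[
\mathcal E_\eps(t)+\int_0^t\!\!\int_{\Omega_\eps}\Big(\eps^2|\nabla u|^2+\sum_iD_i|g_i|^2\Big)\le\mathcal E_\eps(0)+\int_0^t\mathcal W_\eps.
\]
\end{definition}

Smooth positive solutions satisfy the last relation with equality.

\subsection{Uniform estimates}

From now on, $\OO=\Omega$ in the setting of Theorem~A and $\OO=(0,T)\times\Omega$ in that of Theorem~B. All derivatives are spatial unless stated otherwise. Rescaling a solution, at a fixed time, gives a state. Let $\omega_\eps$ and $b^\eps$ be the grid functions with values $w_k/\eps$ and $b_k$. Note that $(b^\eps)^2=\sum_iC_i^\eps$.

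\begin{proposition}\label{prop:bounds}
For small $\eps$, the functions $u^\eps$, $\eps\nabla u^\eps$, $g^\eps$, $\omega_\eps$ and $\nabla^\eps\sqrt{C_i^\eps}$ are bounded in $L^2(\OO)$. In the evolution case, $\mathcal E_\eps$ is bounded in $L^\infty(0,T)$.
\end{proposition}

\begin{proof}
Put $\mathcal D=\eps^2\|\nabla u\|_{L^2(\Omega_\eps)}^2+\|g\|_{L^2(\Omega_\eps)}^2$. Rescaling multiplies $g$ by $\eps$. Summing Lemma~\ref{lem:A} over $k$ and using the mass constraint, we get $\|\rho\|_{L^2(\Omega_\eps)}^2\ls1+\eps^2\mathcal D$. By (F2),
\[
|\mathcal W_\eps|\ls\mathcal D^{1/2}+\eps\mathcal D.
\]
The energy identity, or the energy inequality, now bounds $\mathcal D$, or $\int_0^T\mathcal D$ and $\mathcal E_\eps$. Theorem~\ref{thm:coercive} gives $\|\omega_\eps\|_{L^2(\Omega)}^2\ls\mathcal D$. Finally, $|\nabla^\eps\sqrt{C_i^\eps}|\ls\omega_\eps$ by the triangle inequality in $L^2(Y_k)$.
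\end{proof}

\section{Homogenization: compactness and identification of the limits}\label{sec:hom}

We extract subsequences without further mention.

\subsection{The Poisson--Boltzmann cell problem}

\begin{lemma}\label{lem:PB}
For every $C\in\mathcal C$, problem \eqref{PB} has a unique periodic $H^2$ solution of zero mean. It depends smoothly on $C$, and each $\ell_i$ is the restriction to $\mathcal C$ of a smooth function on $\R^m$.
\end{lemma}

\begin{proof}
Solutions are critical points of
\[
\psi\mapsto\frac12\int_{Y^*}|\nabla\psi|^2-\int_S\sigma\psi+\sum_iC_i\log\int_{Y^*}e^{-z_i\psi}.
\]
The last term is convex, and smooth on $H^2\subset L^\infty$. This gives uniqueness. It also shows that the linearized problem is injective on functions of zero mean. Being a compact perturbation of the Neumann Laplacian, it is an isomorphism onto the compatible data.

Replace $(C,\sigma)$ by $(\lambda C,\lambda\sigma)$, with $0\le\lambda\le1$. The set of $\lambda$ for which a solution exists contains $0$, and it is open by the implicit function theorem. A solution defines a state with $n=1$ and $g=0$. Lemma~\ref{lem:A} bounds its charge in $L^2$, and hence $\psi$ in $H^2$. The set is therefore closed, and contains $1$.

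The implicit function theorem also gives smooth dependence on $C$ near each point of $\mathcal C$, within the hyperplane $\sum_iz_iC_i+\bar\sigma=0$. A partition of unity provides the extension to $\R^m$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:equi}
In the settings of Theorem~A and Theorem~B\textup{(i)}, the functions $\|\Te s^\eps\|_{L^4(Y^*)}^4$ are equi-integrable on $\OO$.
\end{lemma}

\begin{proof}
In the stationary case, Lemma~\ref{lem:A} gives $\|\Te s^\eps\|_{L^4(Y^*)}\ls1+b^\eps+\eps\omega_\eps$. By (F3), $b^\eps$ is bounded in $L^6$. Since $\omega_\eps$ is a grid function bounded in $L^2$, we have $\max\omega_\eps^2\ls\eps^{-N}$. Hence $\int_\Omega(\eps\omega_\eps)^4\ls\eps^{4-N}\to0$.

In the planar evolution case, set $\bar b^\eps=\|\Te s^\eps\|_{L^2(Q)}$. It is bounded by the sum of a fixed number of translates of $b^\eps$. Ladyzhenskaya's inequality on $Q$ and Lemma~\ref{lem:A} give
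\[
\|\Te s^\eps\|_{L^4(Y^*)}^4\ls1+(\bar b^\eps)^4+\eps^2(\bar b^\eps)^2\omega_\eps^2.
\]
By Jensen's inequality and the bound on $\mathcal E_\eps$, the integral $\int_\Omega(b^\eps)^2\log(1+b^\eps)$ is bounded uniformly in time. Thus $\eps^2\max(b^\eps)^2\to0$ uniformly in time, and the last term tends to zero in $L^1(\OO)$. For $L\ge2$, the same bound and (F3) give
\[
\int_0^T\|(b^\eps-L)_+\|_{L^4(\Omega)}^4\ls\frac1{\log L}\int_0^T\big(1+\|\omega_\eps\|_{L^2(\Omega)}^2\big)\ls\frac1{\log L}.
\]
Hence $(\bar b^\eps)^4$ is equi-integrable.
\end{proof}

By \eqref{force} and this lemma, $j_i^\eps$ is bounded in $L^1(\OO)$. In Theorem~B(ii) this bound holds without the lemma, since $u=0$.

\begin{proposition}\label{prop:compact}
We have $C^\eps\to C$ in $L^1(\OO)$ and almost everywhere,\[
\nabla^\eps\Phi^\eps\wto\nabla\Phi\quad\text{in }L^1(\OO),\qquad\Phi^\eps\to\Phi\quad\text{in distributions},
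\]
where $\nabla\sqrt{C_i}$ and $\nabla\Phi$ belong to $L^2(\OO)$.
\end{proposition}

\begin{proof}
In the stationary case the claim about $C^\eps$ follows from Proposition~\ref{prop:bounds} and (F3). In the evolution case, these give
\[
\|C^\eps(t,x+a)-C^\eps(t,x)\|_{L^1(\OO)}\ls|a|+\eps\qquad(a\in\R^N).
\]
For a fixed spatial mollifier $\varrho$, we have $\varrho*C^\eps=\varrho*c^\eps+O(\eps)$. The function $\varrho*c^\eps$ is bounded in $W^{1,1}(\OO)$, time derivative included, because the fluxes are bounded in $L^1$. Hence $C^\eps$ is relatively compact in $L^1(\OO)$. The bound on $\nabla^\eps\sqrt{C_i^\eps}$ passes to the limit.

We turn to the potential. The grid function $\bar\theta^\eps:=\eps\nabla^\eps\Phi^\eps$ has values $\bar\theta_k$. At a fixed time, put
\[
B_\eps=\{\eps\omega_\eps>w_*\},\qquad W=\|\omega_\eps\|_{L^2(\Omega)}^2,\qquad\text{so that}\qquad|B_\eps|\ls\eps^2W.
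\]
Outside $B_\eps$, Corollary~\ref{cor:regular} gives $|\nabla^\eps\Phi^\eps|\ls\omega_\eps$. The function $\bar\theta^\eps$ has zero mean, and $|\nabla^\eps\bar\theta^\eps|\ls\omega_\eps$ by \eqref{el1}. Therefore $\|\bar\theta^\eps\|_{L^6}\ls W^{1/2}$, and
\[
\int_{B_\eps}|\nabla^\eps\Phi^\eps|\ls\eps^{-1}|B_\eps|^{5/6}W^{1/2}\ls\eps^{2/3}W^{4/3}.
\]
This tends to zero in the stationary case. In the evolution case, \eqref{el2} also gives $\|\bar\theta^\eps\|_{L^2}^2\ls\mathcal E_\eps\ls1$, so the same integral is $\ls W^{1/2}$. The geometric mean of the two bounds is $\eps^{1/3}W^{11/12}$, which tends to zero in $L^1(0,T)$.

Thus $\nabla^\eps\Phi^\eps$ is the sum of a sequence bounded in $L^2(\OO)$ and a sequence tending to zero in $L^1(\OO)$. Since $\Phi^\eps$ has zero spatial mean, it is bounded in $L^1(\OO)$, and the remaining claims follow.
\end{proof}

\subsection{Local equilibrium and the driving forces}

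Write $s_i^0(x,y)=\big(c_i^{C(x)}(y)\big)^{1/2}$. Here and below, $x$ denotes a point of $\OO$.

\begin{proposition}\label{prop:equilibrium}
For almost every $x\in\OO$ we have $C(x)\in\mathcal C$, and
\[
\Te s^\eps(x,\cdot)\to s^0(x,\cdot)\ \text{ in }L^4(Y^*),\qquad\Te\phi^\eps(x,\cdot)-\Phi^\eps(x)\to\psi_{C(x)}\ \text{ in }L^\infty(Y^*).
\]
Moreover, $\Te s^\eps\to s^0$ in $L^2(\OO\times Y^*)$. In the settings of Theorem~A and Theorem~B\textup{(i)}, this convergence holds in $L^4(\OO\times Y^*)$.
\end{proposition}

\begin{proof}
We may assume that $\eps\omega_\eps\to0$ almost everywhere. Fix a point $x$ at which this holds and $C^\eps(x)\to C(x)$, and translate its cell to the origin. For each fixed $l\in\Z^N$ we then have $w_l\to0$, and $b_l$ stays bounded.

By Lemma~\ref{lem:A}, Corollary~\ref{cor:regular} and \eqref{el3}, the pair $(\Te s^\eps,\Te\phi^\eps-\Phi^\eps)(x,\cdot)$ is bounded in $H^1_{\rm loc}(\overline G)\times H^2_{\rm loc}(\overline G)$. Let $(s,\psi)$ be a weak limit point. By the compact Sobolev embeddings it satisfies \eqref{state}, and
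\[
2\nabla s_i+z_is_i\nabla\psi=0,\qquad\delta_js=0,\qquad\nabla\delta_j\psi=0,\qquad\int_{Y^*}s_i^2=C_i(x),\qquad\int_{Y^*}\psi=0.
\]
Since $|\bar\theta_0|\ls w_0\to0$, we even have $\delta_j\psi=0$. Since $G$ is connected, $s_i^2e^{z_i\psi}$ is constant. Integrating \eqref{state} over a period gives $C(x)\in\mathcal C$. By Lemma~\ref{lem:PB}, $\psi=\psi_{C(x)}$ and $s=s^0(x,\cdot)$. The limit point is thus unique, which proves the pointwise statements.

The last two statements follow from Vitali's theorem, using respectively the $L^1$ convergence of $C^\eps$ and Lemma~\ref{lem:equi}.
\end{proof}

Let $g_i^0$ be the weak limit of $\Te g_i^\eps$ in $L^2(\OO\times Y^*)$.

\begin{proposition}\label{prop:forces}
For almost every $x$ with $C_i(x)>0$, there is a periodic $H^1$ function $\vartheta_i(x,\cdot)$ such that
\[
g_i^0=s_i^0\big(\nabla\mu_i(x)+\nabla_y\vartheta_i\big).
\]
\end{proposition}

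\begin{proof}
Let $\gamma:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $L\ge1$ define
\[
\lambda^\eps=\Pi_\eps\big(\gamma(3\eps\omega_\eps/w_*)\,\gamma(b^\eps/L)\big),\qquad\tilde\psi^\eps=\phi^\eps-\Pi_\eps\Phi^\eps,\qquad\alpha^\eps=s_i^\eps e^{z_i\tilde\psi^\eps/2}.
\]
For two vertices $k,l$ of the same cube we have $w_l\le e^{\sqrt N/2}w_k\le3w_k$ and $|b_k-b_l|\ls w_k$. Hence $|\nabla\lambda^\eps|\ls\omega_\eps$. On a cube where $\lambda^\eps$ does not vanish identically, all vertices satisfy $w_l\le w_*$ and $b_l\ls L$. On such a cube, Corollary~\ref{cor:regular} gives
\[
|\tilde\psi^\eps|\ls1,\qquad|\nabla\Pi_\eps\Phi^\eps|\ls\omega_\eps,\qquad\|\Te\alpha^\eps\|_{L^2(Y^*)}\ls L.
\]
Consequently $\lambda^\eps\alpha^\eps$ is bounded in $L^2$, and so is each term in
\begin{equation}\label{product}
2\nabla(\lambda^\eps\alpha^\eps)=2\alpha^\eps\nabla\lambda^\eps+\lambda^\eps e^{z_i\tilde\psi^\eps/2}g_i^\eps-z_i\lambda^\eps\alpha^\eps\nabla\Pi_\eps\Phi^\eps.
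\end{equation}

By Proposition~\ref{prop:equilibrium} and Corollary~\ref{cor:regular}, we have, in measure,
\[
\Te\lambda^\eps\to\lambda:=\gamma(b/L),\qquad\Te\tilde\psi^\eps\to\psi_C,\qquad\Te\alpha^\eps\to\alpha:=\sqrt{C_i}\,e^{\ell_i(C)/2},
\]
where $b=(\sum_lC_l)^{1/2}$. By (F3) and Proposition~\ref{prop:compact}, $\Te\nabla\lambda^\eps\wto\nabla\lambda$ and $\Te\nabla\Pi_\eps\Phi^\eps\wto\nabla\Phi$ in $L^1$. Apply (F1) to the left side of \eqref{product} and (F4) to the right side. This gives
\[
2\nabla(\lambda\alpha)+\nabla_yv^1=2\alpha\nabla\lambda+\lambda e^{z_i\psi_C/2}g_i^0-z_i\lambda\alpha\nabla\Phi,
\]
with $v^1$ periodic and $H^1$ in $y$.

By Lemma~\ref{lem:PB}, $\lambda\alpha$ is a smooth compactly supported function of $(\sqrt{C_1},\dots,\sqrt{C_m})$, so the chain rule applies to it. Almost everywhere on $\{b<L/2,\ C_i>0\}$ we thus have $\lambda=1$, $\nabla\lambda=0$ and
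\[
2\nabla(\lambda\alpha)+z_i\alpha\nabla\Phi=\alpha\nabla\mu_i.
\]
Since $s_i^0=\alpha e^{-z_i\psi_C/2}$, the assertion holds on this set with $\vartheta_i=v^1/\alpha$. It remains to let $L\to\infty$.
\end{proof}

\subsection{Solenoidal recovery tests}

The gradient term in \eqref{force} is of order $\eps^{-1}$. It disappears against test fields that are exactly solenoidal. We construct them by the two-stage correction of \cite{DFW}, adapted to the present geometry.

\begin{lemma}\label{lem:tests}
Let $V(x,y)$ be a finite sum of products $\zeta(x)v(y)$, with $\zeta\in C^\infty(\Omega)$ and $v\in\mathcal V$, such that $\diver_x\int_{Y^*}V\,dy=0$. Then there are $r^\eps\in H_0^1(\Omega_\eps)^N$ such that $V(x,x/\eps)-r^\eps$ is solenoidal and
\[
\|\nabla r^\eps\|_{L^2}\ls1,\qquad\|r^\eps\|_{L^4}\ls\eps^{1/4}.
\]
\end{lemma}

\begin{proof}
The divergence of $V(x,x/\eps)$ is $F(x)=(\diver_xV)(x,x/\eps)$. It is bounded in $L^2(\Omega_\eps)$ and has zero integral. By the hypothesis on $V$, its mean $\bar f_k$ over $\eps Y_k$ is $O(\eps)$. Solving a discrete Poisson equation on $(\Z/n\Z)^N$, we write
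\[
\bar f_k=\sum_j\big(a_k^j-a_{k-e_j}^j\big),\qquad\eps^N\sum_k|a_k|^2\ls\eps^{N-2}\sum_k\bar f_k^2\ls1.
\]
Then $F=\sum_kF^k$, where
\[
F^k=(F-\bar f_k)\mathbf 1_{\eps Y_k}+\sum_ja_k^j\big(\mathbf 1_{\eps Y_k}-\mathbf 1_{\eps Y_{k+e_j}}\big).
\]
Each $F^k$ has zero mean on $\eps Q_k$, and $\sum_k\|F^k\|_{L^2}^2\ls1$. Bogovskii's theorem on $Q$ and scaling give $r^k\in H_0^1(\eps Q_k)^N$ with $\diver r^k=F^k$ and $\|\nabla r^k\|_{L^2}\ls\|F^k\|_{L^2}$.

Set $r^\eps=\sum_kr^k$. The sets $\eps Q_k$ have bounded overlap, so $\|\nabla r^\eps\|_{L^2}\ls1$. By (F2) and Sobolev's inequality, $\|r^\eps\|_{L^2}\ls\eps$ and $\|r^\eps\|_{L^6}\ls1$. Interpolation gives the $L^4$ bound.
\end{proof}

\section{Pressure reconstruction, cell problem, and the effective law}\label{sec:law}

\subsection{The macroscopic pressure}

In this subsection we are in the setting of Theorem~A or Theorem~B(i). Let $u^0$ be given by (F2). The weak $L^2$ limit of $\Te h_i^\eps$ is $h_i^0=z_is_i^0E-g_i^0$.

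\begin{proposition}\label{prop:pressure}
There is $P$ with $\nabla P\in L^{4/3}(\OO)$ such that, for almost every $x$ and all $v\in\mathcal V$,
\begin{equation}\label{limitStokes}
\int_{Y^*}\nabla_yu^0:\nabla v\,dy=\int_{Y^*}\Big(f-\nabla P+\sum_is_i^0h_i^0\Big)\cdot v\,dy.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equilibrium}, $\Te(s_i^\eps h_i^\eps)\wto s_i^0h_i^0$ in $L^{4/3}$. Test the Stokes equation with the field of Lemma~\ref{lem:tests}, multiplied by a function of time in the evolution case. The gradient in \eqref{force} drops out, and the terms containing $r^\eps$ tend to zero. The unfolding of $V(x,x/\eps)$ converges to $V$ in $L^4$, and that of its gradient, multiplied by $\eps$, converges to $\nabla_yV$ in $L^2$. We obtain
\[
\int_\OO\mathcal L_x\big(V(x,\cdot)\big)=\int_\OO f\cdot\int_{Y^*}V,\qquad\mathcal L_x(v):=\int_{Y^*}\Big(\nabla_yu^0:\nabla v-\sum_is_i^0h_i^0\cdot v\Big).
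\]

First take $V=\zeta(x)v(y)$, with $v$ in a countable dense set of fields of zero mean in $\mathcal V$. For almost every $x$, the functional $\mathcal L_x$ then vanishes on all fields of zero mean. Hence $\mathcal L_x(v)=\xi(x)\cdot\int_{Y^*}v$, where $\xi_j=\mathcal L_x(v_j)\in L^{4/3}(\OO)$.

Next take $V=\sum_j\zeta_j(x)v_j(y)$, where $\zeta=(\zeta_j)_j$ is any smooth solenoidal field on $\Omega$. This gives $\int(f-\xi)\cdot\zeta=0$. The Helmholtz decomposition on the torus yields $f-\xi=\nabla P$.
\end{proof}

\subsection{The transport cell problem}

The following argument is that of \cite{AMP}. We include it to allow for absent species.

\begin{lemma}\label{lem:cell}
For $C\in\mathcal C$, problem \eqref{cell} has a weak solution, and $v,\mathsf j_1,\dots,\mathsf j_m$ are unique. The matrix $\mathbb M(C)$ is symmetric. The rows and columns of the species with $C_i=0$ vanish, and the remaining block is positive definite.
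\end{lemma}

\begin{proof}
Species with $C_i=0$ do not enter \eqref{cell}, so we discard them. For the others, $c_i^C$ is bounded above and below. The bilinear form of \eqref{cell}, for $v,v'\in\mathcal V$ and periodic $\vartheta_i,\vartheta_i'$ of zero mean, is
\[
\int_{Y^*}\Big(\nabla v:\nabla v'+\sum_ic_i^C\big(D_i\nabla\vartheta_i\cdot\nabla\vartheta_i'+\nabla\vartheta_i\cdot v'-v\cdot\nabla\vartheta_i'\big)\Big).
\]
The last two terms cancel on the diagonal, so the Lax--Milgram lemma applies.

Consider two solutions, with data $(\xi,\eta)$ and $(\xi',\eta')$. Test the ionic equations of the first with $\vartheta_i'$, and the Stokes equation of the second with $v$. This gives
\[
(\xi',\eta')\cdot\mathbb M(C)(\xi,\eta)=\int_{Y^*}\Big(\nabla v:\nabla v'+\sum_iD_ic_i^C(\eta_i-\nabla\vartheta_i)\cdot(\eta_i'-\nabla\vartheta_i')\Big),
\]
which is symmetric and nonnegative. If it vanishes on the diagonal, then $v=0$ and $\vartheta_i-\eta_i\cdot y$ is constant on $G$. Periodicity forces $\eta_i=0$. Testing the Stokes equation with $v_j$ then gives $\xi=0$.
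\end{proof}

\subsection{Proof of Theorems A and B}

Stationary solutions exist by Theorem~\ref{thm:existence}. Propositions~\ref{prop:compact} and~\ref{prop:equilibrium} give \eqref{conv1}, \eqref{conv2}, the constraint $C\in\mathcal C$ and the masses. In Theorem~B(ii) they give \eqref{conv1} in $L^1$. By (F2), $u^\eps\wto U:=\int_{Y^*}u^0\,dy$ and $\diver U=0$.

Each product in the expression \eqref{force} of the flux has, after unfolding, one factor converging strongly and one converging weakly in $L^2$. Hence
\[
\Te j_i^\eps\wto j_i^0:=c_i^Cu^0+D_is_i^0h_i^0\qquad\text{in }L^1(\OO\times Y^*).
\]
In particular $j_i^\eps$ is equi-integrable, and \eqref{conv3} holds with $J_i=\int_{Y^*}j_i^0\,dy$.

Test the ionic balance with a smooth function $\zeta$ on $\OO$. The limit is $\diver J_i=0$, or \eqref{evollimit} in the evolution case. Test it next with $\eps\zeta\,\vartheta(x/\eps)$, where $\vartheta$ is smooth and periodic. Every term except the one containing $\nabla_y\vartheta$ is $O(\eps)$. For almost every $x$ we thus obtain
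\begin{equation}\label{limitflux}
\int_{Y^*}j_i^0\cdot\nabla\vartheta\,dy=0.
\end{equation}
Since $j_i^0(x,\cdot)\in L^2(Y^*)$, this extends to all periodic $\vartheta\in H^1$.

Put $\xi=f-\nabla P$ and $\eta_i=z_iE-\nabla\mu_i$. By Proposition~\ref{prop:forces},
\[
s_i^0h_i^0=c_i^C(\eta_i-\nabla_y\vartheta_i)\qquad\text{on }\{C_i>0\},
\]
while $s_i^0h_i^0=0$ on $\{C_i=0\}$. Therefore \eqref{limitStokes} and \eqref{limitflux} are, for almost every $x$, the weak form of \eqref{cell} with data $(C,\xi,\eta)(x)$. By the uniqueness in Lemma~\ref{lem:cell}, $(U,J_1,\dots,J_m)=\mathbb M(C)(\xi,\eta)$, which is \eqref{law}.

In Theorem~B(ii) we have $u^0=0$, and \eqref{limitflux} alone determines $j_i^0$. This completes both proofs.\qed

\subsection{Scope of the results}

\begin{remark}\label{rem:3d}
For the evolution problem with flow in dimension three, Lemma~\ref{lem:equi} is the only missing step. The conclusion of Theorem~B(i) therefore holds for $N=3$ whenever the concentrations are bounded in $L^q((0,T)\times\Omega_\eps)$ for some $q>2$. Our estimates bound their cell averages only in $L^{5/3}$. This is not enough to control the convective flux, because $u^\eps$ is bounded only in $L^2$.
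\end{remark}

\begin{remark}
Convergence is proved along subsequences, since we do not prove uniqueness for the macroscopic system. Theorem~B applies to any solutions satisfying Definition~\ref{def:evol} and does not include an existence statement. As in \cite{AMP}, the outer conditions are periodic; they allow the lattice translations of Theorem~\ref{thm:coercive}. The hypothesis $\bar\sigma\ne0$ enters only through Lemma~\ref{lem:depletion}(ii), which ensures that a nearly neutral pore contains ions.
\end{remark}

\end{document}
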